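\documentclass[11pt]{amsart}

\usepackage{fullpage, amsfonts, amsmath, amssymb, amsthm, tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\h{{\mathcal H}}
\def\s{{\mathfrak s}}
\def\D{{\mathcal D}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\del{{\partial}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ind}{ind}

\newcommand{\crossingtorus}{%
\draw[gray] (-4,-4) rectangle (4,4);
\fill[black!60] (3,3) rectangle (4,4);
\fill[black!60] (-3,3) rectangle (-4,4);
\fill[black!60] (3,-3) rectangle (4,-4);
\fill[black!60] (-3,-3) rectangle (-4,-4);
\draw[red,thick] (-3,-3) rectangle (3,3);
\draw[blue,thick] (-4,0)--(0,4) (0,-4)--(4,0);}

\begin{document}

\title{A short proof of the spanning tree model for the \\ Heegaard Floer homology of a branched double-cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
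Greene associated to a link diagram a Heegaard diagram for the branched double-cover whose generators are the Kauffman states, and he computed the absolute grading and $spin^c$ structure of each state from the Goeritz form. We give a short proof of these results. The projection sphere cuts the cover into four balls and one solid torus per crossing, and the Heegaard splitting can be read off from these pieces. The grading formula then comes down to a count on one planar surface per region.
\end{abstract}

\maketitle

\section{Introduction.}

Let $K \subset S^3$ be a link and $\Sigma(K)$ its branched double-cover. If $\det(K) \neq 0$, then the Heegaard Floer homology $\widehat{HF}(\Sigma(K))$ splits over $spin^c$ structures and carries a rational grading \cite{OS3, OS4}. Knot Floer homology \cite{OSalt} and Khovanov homology \cite{CK, We} can both be computed from complexes generated by the spanning trees of a checkerboard graph, or equivalently by the Kauffman states of a diagram. Greene \cite{Gr} showed that the same holds for $\widehat{HF}(\Sigma(K))$. In his model, a state $x$ has grading
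$$\gr(x) = \delta(x) + \frac{v_x^T G^{-1} v_x - 2m - 3\sigma(G)}{4}$$
and $spin^c$ structure $[v_x]$. Here $G$ is the $m \times m$ Goeritz matrix, $\delta(x)$ counts negative edges in the tree, and $v_x$ records the signed degrees of an orientation of the graph.

Greene's proof, which is the only one we know of, uses two Heegaard diagrams. The one generated by Kauffman states is drawn from a surgery description that depends on a spanning tree, and a ribbon graph argument removes this dependence. For each state, a sequence of handleslides and destabilizations carries it to the other diagram. There a Chern class is evaluated on periodic domains that spread over the fundamental cycles of the tree.

The proof given here needs none of these steps. It rests on two observations. First, away from the crossings $\Sigma(K)$ is a union of four balls, and three of them make up a handlebody. This produces the Heegaard diagram at once, with no choice of tree. Second, it is better to reach $\Sigma(K)$ from the cover of an unlink than from $S^3$. One cobordism then serves for all states, and the periodic domain of a region stays next to that region. If the region meets $d$ edges of the graph, of which $i$ point inward, then the Chern class evaluates to $(1-d) + 1 + 2(i-1)$, which is the signed degree.

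In $\S$\ref{S prelim} we fix conventions and state the general facts about Whitney triangles that we need. In $\S$\ref{S HD} we construct the Heegaard diagram (Theorem \ref{t diagram}), and in $\S$\ref{S gradings} we compute the gradings and $spin^c$ structures (Theorem \ref{t grading}). Together these form the main result of \cite{Gr}. In $\S$\ref{S domain} we also recover the formula for the domain connecting two states (Theorem \ref{t domain}). We do not revisit the spectral sequence or the calculations in \cite{Gr}.
\\

All three theorems are Greene's, although no result of \cite{Gr} enters our proofs. We keep his plan of applying the grading and Chern class formulas of Ozsv\'ath and Szab\'o to a union of embedded triangles. The cancellation in Lemma \ref{l chern} appears in special form in \cite[$\S$4.4]{Gr}, and Sarkar makes a similar reduction in \cite[$\S$5.1]{Sa}. The bigon cut into two triangles in $\S$\ref{ss triangle} appears in \cite[$\S$4.2]{Gr}, where it is credited to Szab\'o. Cutting along the projection sphere and crossing balls is a device of Menasco \cite{Me}, and treating resolutions as surgeries in the cover goes back to Montesinos \cite{Mo} (cf.\ \cite{OSdc}). Lemma \ref{l form} is a theorem of Gordon and Litherland \cite{GL}, which we check in the basis we need.

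\section{Preliminaries.}\label{S prelim}

\subsection{Diagrams and the Goeritz form.}

Let $D \subset S^2$ be a connected diagram of $K$ with $n \geq 1$ crossings and a marked point $p$ on an edge. Color its $n+2$ regions in checkerboard fashion, and call the two regions next to $p$ \emph{marked}. Suppose that $m$ white and $k$ black regions are unmarked, so that $m+k=n$. The \emph{white graph} $W$ has a vertex for each white region and an edge for each crossing, and it is rooted at the marked white region. The \emph{black graph} $B$ is defined likewise and is its planar dual.

At each crossing $c$, turn the picture so that the white corners lie north and south and the black corners lie east and west. The \emph{incidence number} $\mu(c) = \pm 1$ is the slope of the overstrand. For a white region $R$, let $[R:c]$ be the sum of $+1$ if the north corner lies in $R$ and $-1$ if the south corner does. The \emph{Goeritz matrix} $G = G_W$ is indexed by the unmarked white regions and has entries
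$$G_{RR'} = -\sum_c \mu(c)\,[R:c]\,[R':c].$$
It satisfies $|\det G| = \det(K)$.

\subsection{Kauffman states.}

A \emph{Kauffman state} $x$ selects a corner $x(c)$ at each crossing so that each unmarked region receives exactly one. The crossings with $x(c)$ white form a spanning tree $T_W(x) \subset W$, and the others form the dual tree $T_B(x) \subset B$. If each tree edge is directed toward $x(c)$, then both trees are directed away from their roots. This gives a bijection between states and spanning trees \cite{Ka}. Set
$$\delta(x) = \#\{ c \in T_W(x) : \mu(c) = -1 \}.$$

A state orients all of $W$: the edge at $c$ points to the white corner on the same side of the overstrand as $x(c)$. For an unmarked white region $R$, let $v_x(R)$ be its in-degree minus its out-degree.\footnote{The vector defined in \cite[$\S$4.1]{Gr} is $-v_x$. This does not affect the grading formula. In the description of $spin^c$ structures it amounts to negating a basis.}

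\subsection{Whitney triangles.}\label{ss floer}

We orient a Heegaard surface as the boundary of the $\alpha$-handlebody, and we write $\ind$ for the Maslov index. Let $(\Sigma,\alpha,\gamma,\beta,z)$ be a Heegaard triple of genus $n$ in which $\gamma_i$ meets $\beta_i$ in one point $\theta_i$ and misses the other $\beta$ curves. It describes a cobordism $X_0$ from $Y_{\alpha\gamma}$ to $Y_{\alpha\beta}$ made of $n$ $2$-handles. A class $\psi \in \pi_2(u,\theta,x)$ determines a $spin^c$ structure $\s = \s_z(\psi)$ on $X_0$ that restricts to $\s_z(u)$ and $\s_z(x)$ on the two ends. When these restrictions are torsion,
\begin{equation}\label{e shift}
\gr(x) - \gr(u) = -\ind(\psi) + 2n_z(\psi) + \frac{c_1(\s)^2 - 2\chi(X_0) - 3\sigma(X_0)}{4}.
\end{equation}
For $Y_{\alpha\gamma} = S^3$ this is the definition of $\gr$ \cite[Equation (12)]{OS4}. In general it is the index identity by which the degree shift in \cite[Theorem 7.1]{OS4} is proved for $2$-handles (see also \cite[$\S$7]{Ze}), and it does not require $\psi$ to have a holomorphic representative.

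A triply-periodic domain $P$ defines a class $H(P) \in H_2(X_0)$, and by \cite[Proposition 6.3]{OS4},
\begin{equation}\label{e spider}
\langle c_1(\s), H(P) \rangle = e(P) + \#(\del P) - 2n_z(P) + 2\sigma(\psi,P).
\end{equation}
Here $e$ is the Euler measure, $\#(\del P)$ counts boundary curves with multiplicity, and $\sigma(\psi,P)$ is the dual spider number, which we recall below in the case we need.

Call $\psi$ \emph{small} if it is a product of $n$ embeddings of a triangle into $\Sigma$ whose images $\tau_1,\dots,\tau_n$ are disjoint regions of the triple that miss $z$. Call $\tau_i$ \emph{positive} if its embedding preserves orientation, that is, if its $\alpha$, $\gamma$, $\beta$ sides occur in clockwise order, and \emph{negative} otherwise. By Sarkar's index formula \cite[Theorem 4.1]{Sa}, a positive triangle contributes $0$ to $\ind(\psi)$ and a negative one contributes $-1$.

Let $p_0$ be the multiplicity of a $2$-chain $P$ in $\tau_i$, and let $p_\alpha, p_\beta, p_\gamma$ be its multiplicities just across the three sides of $\tau_i$. Define
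$$\nu_i(P) = p_\alpha + p_\beta + p_\gamma - p_0.$$

\begin{lem}\label{l chern}
If $\psi$ is small and $P$ is a triply-periodic domain with $n_z(P)=0$, then
$$\langle c_1(\s), H(P) \rangle = e(P) + \sum_i \nu_i(P).$$
\end{lem}

\begin{proof}
To compute $\sigma(\psi,P)$, one pushes each curve of $\del P$ slightly to the side of higher multiplicity and draws three legs from the center of each $\tau_i$ to its sides. The contribution of $\tau_i$ is $p_0$ plus the signed number of times its legs cross the pushed curves. If the multiplicity jumps by $j$ on leaving $\tau_i$ through a side, then that leg contributes $\min(0,j)$. Each of the $3n$ curves carries exactly one side of one triangle, and it contributes $|j|$ to $\#(\del P)$. Since $|j| + 2\min(0,j) = j$, the total contribution of $\tau_i$ to (\ref{e spider}) is $2p_0$ plus the three jumps. This is $\nu_i(P)$.
\end{proof}

\section{A Heegaard diagram for the branched double-cover.}\label{S HD}

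\subsection{Four balls.}

Place $K$ on the projection sphere, except inside small balls $O_c$ centered at the crossings. The sphere cuts the complement of the $O_c$ into an upper and a lower ball. The boundary of each consists of a disk for every region, which we call a \emph{face}, and a hemisphere of every $\del O_c$. We regard a hemisphere as a square whose vertices lie on $K$ and whose sides are the four corners at $c$.

In $\Sigma(K)$ the upper ball has two lifts $C$ and $C'$. A meridian of $K$ exchanges the sheets, and it passes through one face of each color. We can therefore name the lifts of the lower ball $C_w$ and $C_b$ so that
\begin{center}
white faces glue $C$ to $C_w$ and $C'$ to $C_b$, \qquad black faces glue $C$ to $C_b$ and $C'$ to $C_w$.
\end{center}

The preimage of $O_c$ is a solid torus $V_c$, and its boundary is tiled by one square from each of the four balls. Identify $\del V_c$ with $\R^2/(8\Z)^2$ so that the squares of $C, C_w, C_b, C'$ are, in order,
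$$Q = [-3,3]^2, \qquad [-3,3] \times [3,5], \qquad [3,5] \times [-3,3], \qquad Q' = [3,5]^2,$$
and so that the coordinates $s,t$ point east and north on $Q$. See Figure \ref{f torus}(a). These coordinates give the boundary orientation of $V_c$.

The overstrand and a diagonal of the upper square cobound a disk in $O_c$ that misses the understrand. Its preimage is a meridian disk of $V_c$, bounded by diagonals of $Q$ and $Q'$ of slope $\mu(c)$. Hence the parallel circle
$$\beta_c = \{ t = \mu(c)\, s + 4 \}$$
is a meridian of $V_c$. It misses $Q'$ and crosses each side of $Q$ once.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.52]
\begin{scope}
\crossingtorus
\draw[dotted] (-3,-3)--(3,3);
\fill (-1,3) circle (0.14); \fill (-3,1) circle (0.14);
\fill (1,-3) circle (0.14); \fill (3,-1) circle (0.14);
\node at (0.6,2.4) {\small N}; \node at (-0.6,-2.4) {\small S};
\node at (2.45,0.6) {\small E}; \node at (-2.4,-0.6) {\small W};
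\node[blue] at (-1.3,1.6) {\small $\beta_c$};
\node at (0.7,-0.4) {\small $Q$};
\node at (0,-4.9) {(a)};
\end{scope}
\begin{scope}[shift={(10,0)}]
\fill[black!12] (0,0)--(0,4)--(-4,0)--cycle;
\fill[black!12] (0,0)--(0,-4)--(4,0)--cycle;
\fill[orange] (-1,3)--(0,3)--(0,4)--cycle;
\crossingtorus
\draw[green!50!black,thick] (0,-4)--(0,4);
\draw[dashed] (-4,0)--(4,0);
\fill (-1,3) circle (0.14);
\node[green!50!black] at (0.6,1.9) {\small $\gamma_c$};
\node at (2,0.5) {\small $h_c$};
\node at (-1.1,1) {\small $-1$}; \node at (1.1,-1) {\small $+1$};
\node at (0,-4.9) {(b)};
\end{scope}
\begin{scope}[shift={(20,0)}]
\fill[orange] (-3,1)--(-3,1.4)--(-3.7,0.7)--(-3.5,0.5)--cycle;
\crossingtorus
\draw[green!50!black,thick] (-0.4,-4)--(0,-3.6)--(0,3.6)--(-3.3,0.3)--(-3.7,0.7)--(-0.4,4);
\draw[dashed] (-4,0)--(4,0);
\fill (-3,1) circle (0.11);
\node[green!50!black] at (0.6,1.9) {\small $\gamma_c$};
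\node at (0,-4.9) {(c)};
\end{scope}
\end{tikzpicture}
\caption{The torus $\del V_c$ when $\mu(c)=+1$, with $Q'$ dark and the $\alpha$ arcs red. (a) The four corners at $c$ as points of $\beta_c$. The dotted diagonal lies over the overstrand. (b) The chain $\Delta_c$ (gray), and the triangle $\tau_c$ (orange) when $x(c)$ is north. (c) The finger move, and $\tau_c$, when $x(c)$ is west.}\label{f torus}
\end{figure}

\subsection{The diagram $\h(D)$.}

Set
$$U_\alpha = C \cup C_w \cup C_b \qquad \text{and} \qquad U_\beta = C' \cup \bigcup_c V_c.$$
Their common boundary $\Sigma$ consists of the faces of $C'$ and the punctured tori $\del V_c - Q'$. Its orientation is opposite to the one given by $(s,t)$. Let $z \in \Sigma$ be the lift of $p$.

The faces of $C$ are properly embedded disks in $U_\alpha$, but two of them touch along each edge of $D$. Separate them near the edges by pushing the white faces into $C_w$ and the black faces into $C_b$. On $\Sigma$, this moves the boundary of the face $R$ slightly across each of its edges, into the face of $C'$ on the far side. Call the resulting curve $\alpha_R$. It runs through $\del V_c$ along those sides of $Q$ that are corners of $R$.

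\begin{thm}\label{t diagram}
The tuple $\h(D) = (\Sigma, \{\alpha_R : R \text{ unmarked}\}, \{\beta_c\}, z)$ is a pointed Heegaard diagram for $\Sigma(K)$. Its generators are the Kauffman states of $D$.
\end{thm}

\begin{proof}
Each $V_c$ meets the ball $C'$ in the disk $Q'$, so $U_\beta$ is a handlebody of genus $n$ with meridians $\beta_c$. The $n+2$ faces of $C$ cut $U_\alpha$ into three balls. Regluing along the two marked faces attaches $C_w$ and $C_b$ to $C$ along one disk each, which yields a single ball. So $U_\alpha$ is a handlebody, and the unmarked $\alpha_R$ form a complete system of meridians. Finally, $\alpha_R \cap \beta_c$ has one point for each corner of $R$ at $c$.
\end{proof}

\subsection{Comparison with Greene's diagram.}

All $n+2$ curves $\alpha_R$ together cut $\Sigma$ into three planar pieces. The piece on $\del C$ is a regular neighborhood of $D$, and $\beta_c$ crosses it in two arcs parallel to the overstrand. Each of the other pieces consists of the faces of one color joined by bands at the crossings. The curve $\beta_c$ crosses both bands at $c$, each time joining opposite corners.

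Now join the two marked faces of $C'$ by a tube, add a curve $\beta_p$ that runs over the tube and across the marked edge, and restore the $\alpha$ curve of the marked black region. This is a stabilization near $z$ followed by handleslides of the new $\alpha$ curve, and it leaves the generators, their gradings and their $spin^c$ structures unchanged. The result is the diagram $\h_2(D,T)$ of \cite{Gr}. Indeed, the first piece is the top half of $\h_2(D,T)$. In both diagrams the remainder is a planar surface carrying a connected system of disjoint arcs, and the arcs have the same endpoints. These data determine it, because a connected plane graph is determined by the cyclic orders at its vertices.

\section{Gradings and $spin^c$ structures.}\label{S gradings}

\subsection{Statement of the result.}

From now on we assume that $\det(K) \neq 0$. Let $F$ be the spanning surface made of the black faces and a half-twisted band at each crossing. Let $X$ be the double-cover of $B^4$ branched along a pushed-in copy of $F$. In Lemma \ref{l form} we exhibit a basis $\{Z_R\}$ of $H_2(X)$ in which the intersection form is $G$. In the dual basis, $c_1$ identifies $Spin^c(X)$ with the characteristic vectors of $G$. Restriction then identifies $Spin^c(\Sigma(K))$ with their classes modulo $2\,\mathrm{im}(G)$.

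\begin{thm}\label{t grading}
The generator of $\widehat{CF}(\h(D))$ given by a Kauffman state $x$ has $spin^c$ structure $[v_x]$ and absolute grading
$$\gr(x) = \delta(x) + \frac{v_x^T G^{-1} v_x - 2m - 3\sigma(G)}{4}.$$
\end{thm}

We first describe $X$ by a Heegaard triple that does not depend on $x$. We then find a small triangle ending at $x$, evaluate its Chern class by Lemma \ref{l chern}, and substitute into (\ref{e shift}).

\subsection{The cobordism and its periodic domains.}

On $\del V_c$ consider the circles $\gamma_c = \{s=0\}$, oriented north, and $h_c = \{t=0\}$, oriented east. Orient $\beta_c$ so that $[\beta_c] = [h_c] + \mu(c)[\gamma_c]$.

Cutting every band of $F$ leaves $k+1$ disks. They bound an unlink, whose cover is $Y_0 = \#^k (S^1 \times S^2)$. The strands of the unlink in $O_c$ are parallel to the east and west sides of the square, so $O_c$ now lifts to a solid torus $V_c^0$ with meridian $\gamma_c$. The proof of Theorem \ref{t diagram} shows that $(\Sigma,\alpha,\gamma)$ presents $Y_0$. Thus $(\Sigma,\alpha,\gamma,\beta,z)$ describes the cobordism $X_0$ from $Y_0$ to $\Sigma(K)$ that has a $2$-handle along the core of each $V_c^0$, framed by $\beta_c$. For the longitude $h_c$, the positively oriented meridian of $V^0_c$ is $-\gamma_c$, so this framing is $-\mu(c)$ relative to $h_c$.

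The cover of $B^4$ branched along the $k+1$ pushed-in disks is $\natural^k (S^1 \times B^3)$. Restoring a band attaches a $2$-handle along the lift of its core (see \cite{AK} or \cite[$\S$6.3]{GS}), and these are the handles just described. Hence
$$X = \natural^k (S^1 \times B^3) \cup X_0.$$

For an unmarked white region $R$, let $P_R \subset \Sigma$ be the union of the face $R$ of $C'$, the thin strips between its edges and $\alpha_R$, and one annulus for each corner of $R$. The annulus is $\{0 \le t \le 3\}$ for a north corner and $\{-3 \le t \le 0\}$ for a south corner. Then $P_R$ is a disk with one hole per corner, it misses $z$, and
$$\del P_R = \alpha_R - \sum_c [R:c]\, h_c.$$
(If $R$ meets $c$ twice, then two of the holes are glued along $h_c$, which does not change the Euler characteristic.) For an unmarked black region $b$, the same construction with $s$ in place of $t$ gives a periodic domain $P_b$ for $(\Sigma,\alpha,\gamma,z)$.

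The circles $h_c,\gamma_c,\beta_c$ cut $\del V_c$ into two triangles and a hexagon that contains $Q'$. Let $\Delta_c$ be the difference of the two triangles, signed so that $\del \Delta_c = h_c + \mu(c)\gamma_c - \beta_c$ (Figure \ref{f torus}(b)). Then
$$\Pi_R = P_R + \sum_c [R:c]\, \Delta_c$$
is a triply-periodic domain with $n_z(\Pi_R)=0$. Set $Z_R = H(\Pi_R)$.

\begin{lem}\label{l form}
We have $H_1(X)=0$, the classes $Z_R$ form a basis of $H_2(X)$, and $Z_R \cdot Z_{R'} = G_{RR'}$.
\end{lem}

\begin{proof}
Capping $P_R$ along $\alpha_R$ gives a surface in $Y_0$ bounded by copies of the $h_c$. Capping $\Delta_c$ along $\gamma_c$ and $\beta_c$ gives a chain that is bounded by $h_c$ and runs once over the $2$-handle at $c$. So $Z_R$ runs $[R:c]$ times over that handle, and its part in $Y_0$ induces the framing $h_c$. It follows that $Z_R \cdot Z_{R'} = \sum_c (-\mu(c))[R:c][R':c] = G_{RR'}$.

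The belt spheres of the $1$-handles of $X$ are the preimages of the unmarked black disks. The attaching circle at $c$ is parallel to $h_c$, so it crosses the spheres of the east and west regions once each, with opposite signs. The boundary map from $2$-handles to $1$-handles is therefore the incidence matrix of $B$ with the root deleted. This map is onto, and its kernel is the cycle lattice of $B$. The boundaries of the unmarked faces of $B$ form a basis of this lattice, and they are the vectors $([R:c])_c$.
\end{proof}

\subsection{The triangle of a state.}\label{ss triangle}

Fix a state $x$, and regard each $x(c)$ as a point of $\beta_c$. We choose a triangle $\tau_c$ at each crossing, writing $\mu = \mu(c)$.

If $x(c)$ is white, then $x(c) = \pm(-\mu,3)$. Let $\tau_c$ be the triangle with vertices $x(c)$, $\pm(0,3)$ and $\pm(0,4)$, as in Figure \ref{f torus}(b). Its $\alpha,\gamma,\beta$ sides run counterclockwise in the coordinates $(s,t)$, and hence clockwise on $\Sigma$, exactly when $\mu=+1$. So $\tau_c$ is positive exactly when $\mu = +1$.

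If $x(c)$ is black, then $x(c) = \pm(-3\mu,1)$. Push a thin finger of $\gamma_c$ along $\beta_c$ from $\pm(0,4)$ to just past $x(c)$, without reaching $h_c$, as in Figure \ref{f torus}(c). We carry the chains above along with this isotopy, which changes neither $X_0$ nor the classes $Z_R$. The fingertip and the side of $Q$ through $x(c)$ bound a bigon. The curve $\beta_c$ cuts it into a positive and a negative triangle, and we take $\tau_c$ to be the positive one.

The vertices of the $\tau_c$ on $\alpha \cap \gamma$ form a generator $u$ for $Y_0$. The $\tau_c$ define a small class $\psi \in \pi_2(u,\theta,x)$, and by $\S$\ref{ss floer},
\begin{equation}\label{e index}
\ind(\psi) = -\delta(x) \qquad \text{and} \qquad n_z(\psi) = 0.
\end{equation}

\begin{lem}\label{l top}
The generator $u$ lies in the torsion $spin^c$ structure of $Y_0$, and $\gr(u) = k/2$.
\end{lem}

\begin{proof}
A black curve $\alpha_b$ meets the $\gamma$ curves only at the two vertices of its bigon. Any generator therefore uses the $\gamma_c$ with $c \in T_B(x)$ on the black curves. It must match the remaining $\gamma_c$, which are the edges of $T_W(x)$, with their unmarked endpoints, and in a rooted tree there is just one way to do so. So $(\Sigma,\alpha,\gamma)$ has exactly $2^k$ generators, and they are related by the $k$ bigons. Since $\tau_c$ is the positive half of its bigon, each bigon leads out of $u$. Thus $u$ has the highest grading among these generators.

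The diagram is weakly admissible. Indeed, the $k$ domains $P_b$ are independent, so every periodic domain has the form $\sum a_b P_b$. Put $a_b = 0$ at the root of $B$. The multiplicity of this domain is $a_b$ in the middle of the face $b$, and it is $a_{b'} - a_b$ in the bigon on $\alpha_b$, where $b'$ is the parent of $b$ in $T_B(x)$. If all multiplicities are non-negative, then $0 \le a_b \le a_{b'}$ for every $b$, so every $a_b$ vanishes.

The group $\widehat{HF}(Y_0;\Z/2)$ has rank $2^k$, is supported in the torsion $spin^c$ structure, and has top grading $k/2$ \cite{OS3, OS4}. Hence the differential vanishes, and $u$ generates the top degree.
\end{proof}

\subsection{The first Chern class.}

Let $\s = \s_z(\psi)$.

\begin{prop}\label{p chern}
For every unmarked white region $R$, we have $\langle c_1(\s), Z_R \rangle = v_x(R)$.
\end{prop}

\begin{proof}
By Lemma \ref{l chern}, we must evaluate the additive function $e + \sum_c \nu_c$ on $\Pi_R$. The triangles $\tau_c$ miss the curves $h_c$, so we can evaluate it on $\Delta_c$ and $P_R$ separately.

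It vanishes on $\Delta_c$. First, $e(\Delta_c)=0$, since $\Delta_c$ is a difference of two triangles. Next, $\Delta_c$ has no $\alpha$ boundary, so $\nu_c(\Delta_c) = p_\beta + p_\gamma$. These are the multiplicities in two opposite quadrants at $\gamma_c \cap \beta_c$. The four multiplicities there are $1,0,-1,0$ in cyclic order, so the sum is zero. The other triangles lie outside the support of $\Delta_c$.

Now suppose that $R$ has $d$ corners and in-degree $i$. Then $e(P_R) = 1-d$. Since $P_R$ has no $\beta$ or $\gamma$ boundary, $\nu_c(P_R) = p_\alpha + p_0$ is the sum of its multiplicities on the two sides of the $\alpha$ curve at $x(c)$. If $x(c)$ is white, then this sum is $1$ when $x(c)$ is a corner of $R$ and $0$ otherwise. If $x(c)$ is black, then it lies in the interior of one of the two annuli $\{0 \le \pm t \le 3\}$, namely the one belonging to the white corner on its side of the overstrand. So the sum is $2$ when the edge at $c$ points to $R$ and $0$ otherwise. Exactly one of the $i$ edges pointing to $R$ has $x(c)$ white. Therefore
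$$\langle c_1(\s), Z_R \rangle = (1-d) + 1 + 2(i-1) = i - (d-i) = v_x(R). \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t grading}]
By Lemma \ref{l top}, $\s$ is torsion on $Y_0$, so it extends over $X$. By Proposition \ref{p chern}, the extension has Chern class $v_x$, so $\s_z(x) = [v_x]$. Gluing in $\natural^k(S^1 \times B^3)$ changes neither $c_1^2$ nor the signature, so Lemma \ref{l form} gives $c_1(\s)^2 = v_x^T G^{-1} v_x$ and $\sigma(X_0) = \sigma(G)$. Also $\chi(X_0) = n = m+k$. Substituting these values, (\ref{e index}) and Lemma \ref{l top} into (\ref{e shift}) yields
$$\gr(x) = \frac{k}{2} + \delta(x) + \frac{v_x^T G^{-1} v_x - 2(m+k) - 3\sigma(G)}{4},$$
and the terms in $k$ cancel.
\end{proof}

As a check on the signs, take the one-crossing diagram of the unknot in which $W$ is a single edge of sign $\mu$. Then $G = (-\mu)$, $v_x = 1$ and $\delta(x) = (1-\mu)/2$. The formula gives $\gr(x)=0$ for both values of $\mu$, as it must.

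\section{The domain connecting two states.}\label{S domain}

Let $x$ and $y$ be states. Since $\Sigma(K)$ is a rational homology sphere, there is a unique rational $2$-chain $\D$ with $n_z(\D)=0$ whose boundary runs from $x$ to $y$ along $\alpha$ and from $y$ to $x$ along $\beta$. The curves $\beta_c$ and all $n+2$ curves $\alpha_R$ cut $\Sigma$ into one piece for each region of $D$ and one strip for each arc of $D$. The multiplicity of $\D$ vanishes on the marked regions and the marked arc. Let $\D_W$, $\D_B$ and $\D_A$ list its multiplicities on the other white regions, black regions and arcs.

Define $G_B$ and $v^B_x$ from $B$ just as $G$ and $v_x$ were defined from $W$, using the same signs $\mu(c)$. Let $a_0$ denote the value on the overstrand at $c$ and $a_1,a_2$ the values on the understrands. The \emph{coloring matrix} $A$ has a column for each unmarked arc and a row $\mu(c)(a_1+a_2-2a_0)$ for each crossing but one. It satisfies $|\det A| = \det(K)$. Finally, let $\xi_x(c)$ equal $1$ if $x(c)$ is black and $0$ if it is white.

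\begin{thm}\label{t domain}
The domain connecting $x$ to $y$ is given by
$$\D_A = A^{-1}(\xi_x - \xi_y), \qquad \D_W = \tfrac12\, G^{-1}(v_x - v_y), \qquad \D_B = -\tfrac12\, G_B^{-1}(v^B_x - v^B_y).$$
\end{thm}

\begin{proof}
Let $r_N, r_E, r_S, r_W$ be the multiplicities of $\D$ on the four regions at $c$, and $a_0,a_1,a_2$ those on the three arcs. Suppose first that $\mu(c)=+1$, and let $a_1$ belong to the northwest arc. The curve $\beta_c$ passes through the west, north, south and east corners in this order. The four segments that start at these points occur in $\del\D$ with coefficients
$$a_0 - a_1, \qquad r_E - r_W, \qquad a_2 - a_0, \qquad r_S - r_N.$$
The coefficient drops by one at $x(c)$ and rises by one at $y(c)$. Let $\eta_x(c)$ equal $1$ if $x$ directs the edge of $W$ at $c$ to the north, and $0$ otherwise. Comparing opposite segments gives
$$\mu(c)(a_1 + a_2 - 2a_0) = \xi_x(c) - \xi_y(c), \qquad \mu(c)(r_S - r_N) - (r_E - r_W) = \eta_x(c) - \eta_y(c).$$
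The case $\mu(c)=-1$ is the reflection in $\{s=0\}$, which exchanges east and west and negates the coefficients. It gives the same two equations.

The first equation is the formula for $\D_A$. Sum the second over the corners of an unmarked white region $R$, turning each corner in its turn to the north. The terms $r_E - r_W$ telescope to zero. What remains is $(G\,\D_W)(R)$ on the left and the difference of the in-degrees, $\frac12(v_x(R) - v_y(R))$, on the right. Exchanging the colors preserves $\h(D)$ and negates $\mu$, which gives the formula for $\D_B$.
\end{proof}

\end{document}
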